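\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\EJ}{E_{\text{J}}}
\newcommand{\Ec}{E_{\text{c}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{The Talbot effect and thermometry for a chain of Bose--Einstein condensates with quantum phase fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Talbot interference is considered for a Josephson chain of Bose condensates whose phases undergo both thermal and quantum fluctuations. A quadrature of the first disorder-induced peak of the spatial spectrum is enclosed between two Planck functions, and the peak survives at zero temperature. An equipartition law is proved for the cross spectrum of the phase difference and its sine. It bounds the quantum correction by the harmonic one plus an exponentially small remainder, at any chain length. The law gives a thermometer that works far below the plasma frequency and does not require the charging energy. The error of a measurement based on one image is bounded.
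\end{abstract}

\section{Introduction}

A periodic wave that propagates freely rebuilds its own profile at regular intervals. This is the Talbot effect, first seen with light~\cite{Talbot} and later with atomic beams~\cite{Chapman} and Bose--Einstein condensates (BECs)~\cite{Deng}. For a chain of BECs released from an optical lattice, the revival relies on the phase coherence of the condensates.

In equilibrium the phases are disturbed by heat and by zero-point motion~\cite{BD,PS}. Makhalov and Turlapov found that the disorder adds wide peaks to the spatial spectrum of the fringes~\cite{MT}, and proposed to extract the temperature $T$ from these peaks~\cite{Source}. Mosaki and Turlapov have since included the mean field during the expansion~\cite{GP} and obtained the mean squared spectrum of a partially correlated chain in closed form~\cite{Mosaki}. These calculations apply to independent differences of adjacent phases. Such statistics, and the thermometry based on it, belong to the classical limit $T\gg\Omega$, where $\Omega$ is the plasma frequency. Below $\Omega$ the local phase fluctuation is mostly quantum, and the classical relation no longer gives $T$.

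Here the restriction $T\gg\Omega$ is removed, with no harmonic or semiclassical approximation to the Josephson Hamiltonian. Section~\ref{sec:Model} sets up the model and bounds the probability of a large phase difference. In section~\ref{sec:Peak}, bounds on the first wide peak are derived for all temperatures. The main result, equipartition law~(\ref{eq:Law}), is proved and applied to thermometry in section~\ref{sec:Thermo}. Section~\ref{sec:Shot} gives the accuracy of a single measurement, and section~\ref{sec:Concl} concludes.

\section{Interference model for a chain of sources with quantum phases}\label{sec:Model}

Units $\hbar=k_{\text{B}}=1$ are used, and $\beta=1/T$. A chain of $K\ge2$ condensates, each with $N$ bosons of mass $M$, is released in the state
\begin{equation}
\psi(z,0)=\sqrt{\frac N{\sigma\sqrt{2\pi}}}\sum_{j=1}^Ke^{-(z-jd)^2/4\sigma^2}e^{i\varphi_j}.
\end{equation}
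After free expansion for time $t$, the Fourier transform of the density is~\cite{Mosaki}
\begin{align}
\tilde n_1(k,t)&=Ne^{-k^2\sigma^2/2}\sum_{|m|<K}e^{-(m-kdt/\pi T_d)^2d^2/8\sigma^2}S_m(kd),\label{eq:Spectrum}\\
S_m(q)&=\sum_je^{i(\varphi_{j+m}-\varphi_j)}e^{-iq(j+m/2)},\nonumber
\end{align}
where $T_d=Md^2/\pi$ is the Talbot time and $1\le j,\,j+m\le K$. Peak $m$ is thus produced by pairs of condensates at distance $md$~\cite{Wang,Mosaki}.

One image taken at $t=T_d/4$ contains all the differences $\theta_j=\varphi_{j+1}-\varphi_j$. Fix $|q|\le\pi$ and write (\ref{eq:Spectrum}) at $k=(q+4\pi l)/d$ for $|l|<K$. Since $S_m$ has period $4\pi$, this is a linear system for the numbers $S_m(q)$. Apart from the prefactor, its matrix is $\exp[-(m-l-q/4\pi)^2d^2/8\sigma^2]$. Each entry is at most $u^{|m-l|}$ times the diagonal one, where $u=e^{-d^2/16\sigma^2}$. For $\sigma\le d/5$ one has $2u/(1-u)<1$, so the matrix is diagonally dominant and invertible. The Fourier coefficients of $e^{iq/2}S_1(q)$ are then the factors $e^{i\theta_j}$. For $\sigma=d/10$ the admixture $u$ is $0.002$, and the equation $l=1$, which involves only $3\pi/d\le k\le5\pi/d$, is nearly closed. Local phases may also be imaged by matter-wave optics~\cite{Microscope}.

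Before the release, the chain is in equilibrium under the Josephson Hamiltonian~\cite{PS,Source}
\begin{equation}
H=-\frac\Ec4\sum_{j=1}^K\frac{\partial^2}{\partial\varphi_j^2}-\EJ\sum_{j=1}^{K-1}\cos\theta_j
=\frac12\,p\cdot Dp-\EJ\sum_{j=1}^{K-1}\cos\theta_j.\label{eq:H}
\end{equation}
The total boson number is fixed, so the wave functions depend only on the angles $\theta_j\in(-\pi,\pi]$. Here $p_j=-i\partial/\partial\theta_j$, and the nonzero elements of $D$ are $D_{jj}=\Ec$ and $D_{j,j\pm1}=-\Ec/2$. As in~\cite{Source}, the chain is uniform, the expansion is free, and $N$ is so large that the image is $|\psi|^2$ without shot noise. The phases commute, so an image is one sample from the diagonal of the density matrix $e^{-\beta H}/Z$. Nothing else is approximated in the derivations below.

For $r=1,\dots,K-1$, the normalized eigenvectors of $D$, its eigenvalues, and the harmonic frequencies are
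\begin{equation}
\chi_j^{(r)}=\sqrt{\frac2K}\sin\frac{\pi rj}K,\qquad
\lambda_r=2\Ec\sin^2\frac{\pi r}{2K},\qquad
\omega_r=\sqrt{\lambda_r\EJ}.
\end{equation}
In particular, $D\le2\Ec$ and $\omega_r\le\Omega\equiv\sqrt{2\Ec\EJ}$. The total strength of the fluctuations is measured by
\begin{equation}
\eps=(T+\Omega)/\EJ.
\end{equation}
The ratio $T/\Omega$ is arbitrary. It is assumed that $T>0$; the results of sections~\ref{sec:Model}--\ref{sec:Thermo} extend to $T=0$ by continuity.

Let $\Phi_\nu$, $\mathcal E_\nu$, and $w_\nu=e^{-\beta\mathcal E_\nu}/Z$ be the eigenfunctions, energies, and weights. For a real Lipschitz function $A(\theta)$, integration by parts gives
\begin{equation}
\av{A\Phi_\nu|H-\mathcal E_\nu|A\Phi_\nu}=\tfrac12\av{\Phi_\nu|\nabla A\cdot D\nabla A|\Phi_\nu}.\label{eq:IMS}
\end{equation}

Large phase differences are rare. For all $K$, $T$, $j$, and $0<\vartheta\le\pi$,
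\begin{equation}
\mathrm{Prob}(|\theta_j|\ge\vartheta)\le10\,e^{-\vartheta^2/7\eps}.\label{eq:Tail}
\end{equation}
The proof combines the energy--entropy balance inequality~\cite{EEB} with an exponential weight of Agmon's type~\cite{Agmon}. Let $g(\theta_j)$ be a real Lipschitz function, let $U$ shift $\theta_j$ by $-\vartheta$, and put $O=Ug$. The shift commutes with all terms of $H$ except one cosine. Hence $U^\dagger HU=H-W$, where $W=2\EJ\sin(\vartheta/2)\sin(\theta_j-\vartheta/2)$. By (\ref{eq:IMS}),
\[
\sum_{\mu\nu}w_\nu|O_{\mu\nu}|^2(\mathcal E_\mu-\mathcal E_\nu)=\tfrac12\Ec\av{g'^2}-\av{g^2W}.
\]
Since $\mathcal E_\mu-\mathcal E_\nu=T\ln(w_\nu/w_\mu)$, Jensen's inequality bounds the left side from below by $T\av{O^\dagger O}\ln(\av{O^\dagger O}/\av{OO^\dagger})$. Here $O^\dagger O=g^2$ and $OO^\dagger\le\max g^2$. Therefore
\begin{equation}
\av{g^2W}\le\tfrac12\Ec\av{g'^2}+T\av{g^2}\ln\frac{\max g^2}{\av{g^2}}.\label{eq:EEB}
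\end{equation}
On the arc $[3\vartheta/4,\,\pi+\vartheta/4]$ one has $W\ge2\EJ\sin(\vartheta/2)\sin(\vartheta/4)>\EJ\vartheta^2/7$. The last step holds because $\sin x/x$ decreases on $(0,\pi)$ and $\sqrt2/\pi^2>1/7$. Let $h(\theta_j)$ be the smaller of $\vartheta/4$ and the distance to the complement of the arc. Choose
\[
g=\sinh(4yh/\vartheta),\qquad y=\vartheta^2/14\eps,
\]
so that $g'^2\le16y^2(g^2+1)/\vartheta^2$ and $\max g^2\le e^{2y}$. If $\av{g^2}\ge1$, division of (\ref{eq:EEB}) by $\av{g^2}$ gives
\[
\frac{\EJ\vartheta^2}7<\frac{16\Ec y^2}{\vartheta^2}+2Ty
=\frac{\EJ\vartheta^2}7\left[\frac27\frac{\Omega^2}{(T+\Omega)^2}+\frac T{T+\Omega}\right],
\]
which is false. Thus $\av{g^2}<1$. On $[\vartheta,\pi]$ the function $g$ equals $\sinh y$. By the symmetry $\theta\to-\theta$, the probability in (\ref{eq:Tail}) is at most $\min(1,2/\sinh^2y)\le10e^{-2y}$, as claimed.

Two measurable quantities will enter the error terms. Bound (\ref{eq:Tail}), integrated over $\vartheta$ in the first case, gives
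\begin{align}
\gamma&\equiv\max_j\av{(1-\cos\theta_j)^2}^{1/2}\le\tfrac12\max_j\av{\theta_j^4}^{1/2}\le16\,\eps,\label{eq:gamma}\\
\eta&\equiv\max_j\mathrm{Prob}(|\theta_j|\ge3\pi/4)\le10\,e^{-0.79/\eps}.\label{eq:eta}
\end{align}

\section{Manifestation of the quantum fluctuations in the spectrum}\label{sec:Peak}

In experiment, phase disorder has been seen as a weakening of the revivals~\cite{Santra} and as wide peaks in the spectrum~\cite{MT}. The first wide peak is the term $m=1$ of (\ref{eq:Spectrum}). Its quadrature at $q=\pi r/K$,
\begin{equation}
s_r\equiv\sum_j\chi_j^{(r)}\sin\theta_j=\frac{\mathrm{Re}\,[e^{iq/2}S_1(q)-e^{-iq/2}S_1(-q)]}{\sqrt{2K}},
\end{equation}
has zero mean and vanishes identically for equal phases. For independent and identically distributed $\theta_j$, the power $\av{s_r^2}$ does not depend on $r$. Correspondingly, the incoherent part of $\av{|S_1(q)|^2}$ is flat in the formula of~\cite{Mosaki}.

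For the quantum chain the shape is governed by the Planck function
\begin{equation}
\Theta(\omega)=\frac\omega2\coth\frac\omega{2T}=T+2T\sum_{n\ge1}\frac{\omega^2}{\omega^2+(2\pi nT)^2}.
\end{equation}
It is increasing and concave as a function of $\omega^2$, and decreasing and convex as a function of $\omega^{-2}$. It also obeys
\begin{equation}
0\le\Theta(\omega)-T\le\min\left(\frac{|\omega|}2,\frac{\omega^2}{12T}\right).\label{eq:ThetaBound}
\end{equation}
Introduce the correlation degree $\alpha_r=\sum_j(\chi_j^{(r)})^2\av{\cos\theta_j}\ge1-\gamma$. Then, for all values of the parameters,
\begin{equation}
\Theta(\sqrt{\alpha_r}\,\omega_r)\le\frac{\EJ\av{s_r^2}}{\alpha_r}\le\Theta\!\left(\frac{\omega_r+\gamma\Omega}{\sqrt{\alpha_r}}\right).\label{eq:Planck}
\end{equation}

The derivation uses the sum-rule method of Falk and Bruch~\cite{FB} and of Dyson, Lieb, and Simon~\cite{DLS}. For Hermitian $A$ and $B$, define the measure
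\[
d\Gamma_{AB}=\sum_{\mu\nu}\frac{w_\nu-w_\mu}{\beta(\mathcal E_\mu-\mathcal E_\nu)}\,\mathrm{Re}(A_{\mu\nu}B_{\nu\mu})\,\delta(\omega-\mathcal E_\mu+\mathcal E_\nu)\,d\omega,
\]
where the fraction means $w_\nu$ at equal energies. The fraction is positive, so the Cauchy--Schwarz inequality applies. The total mass $(A,B)=\int d\Gamma_{AB}$ is the Duhamel scalar product. With $\dot A=i[H,A]$, the definition gives
\begin{equation}
\begin{gathered}
\tfrac12\av{AB+BA}=\beta\int\Theta\,d\Gamma_{AB},\qquad (A,\dot B)=iT\av{[A,B]},\\
d\Gamma_{A\dot B}=-d\Gamma_{\dot AB},\qquad d\Gamma_{\dot A\dot B}=\omega^2d\Gamma_{AB}.
\end{gathered}\label{eq:Rules}
\end{equation}
Fix $r$, write $\chi=\chi^{(r)}$ and $\lambda=\lambda_r$, and put $P=\chi\cdot p$. The Josephson current of the mode is $I=\EJ s_r=-\dot P$. For a real Lipschitz function $A(\theta)$, equations (\ref{eq:Rules}) and (\ref{eq:IMS}) yield
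\begin{equation}
(A,I)=(\dot A,P)=T\av{\chi\cdot\nabla A},\qquad(\dot A,\dot A)=T\av{\nabla A\cdot D\nabla A}.\label{eq:SumRules}
\end{equation}

Three moments $M_n=\int\omega^nd\Gamma_{PP}$ are needed:
\begin{equation}
M_0\le T/\lambda,\qquad M_2=T\EJ\alpha_r,\qquad M_4\le T\EJ(\omega_r+\gamma\Omega)^2.\label{eq:Moments}
\end{equation}
To bound $M_0$, replace $p$ in (\ref{eq:H}) by $p+x\chi/\lambda$, which gives $H+xP+x^2/2\lambda$. This multiplies the positive weights of the path integral by phase factors, so the partition function does not increase (the diamagnetic inequality~\cite{Simon}). Since $\av P=0$, the term of order $x^2$ in its logarithm is $x^2[\beta^2(P,P)-\beta/\lambda]/2$, and the first relation follows. The second is (\ref{eq:SumRules}) for $M_2=(I,I)$. In particular, $\alpha_r>0$. For $M_4=(\dot I,\dot I)$, write $\partial_jI=\EJ\chi_j-\EJ\chi_j(1-\cos\theta_j)$. In the norm $\av{v\cdot Dv}^{1/2}$ these two vectors are bounded by $\EJ\sqrt\lambda$ and $\EJ\gamma\sqrt{2\Ec}$. The triangle inequality gives the third relation.

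By (\ref{eq:Rules}), the ratio $\av{I^2}/(\beta M_2)=\EJ\av{s_r^2}/\alpha_r$ is the mean of $\Theta$ over the probability measure $\omega^2d\Gamma_{PP}/M_2$. Under this measure the mean of $\omega^2$ is $M_4/M_2\le(\omega_r+\gamma\Omega)^2/\alpha_r$. The mean of $\omega^{-2}$ is at most $M_0/M_2\le1/(\alpha_r\omega_r^2)$. Jensen's inequality in these two variables proves (\ref{eq:Planck}).

For $\Ec\to0$ both sides of (\ref{eq:Planck}) tend to $T$, and the flat classical spectrum is recovered. At $T=0$ the power is at least $\alpha_r^{3/2}\omega_r/2\EJ$, so the wide peak cannot be removed by cooling. For $\gamma\ll1$ it is far from flat: $\EJ\av{s_r^2}$ is close to $\Omega/2$ at $q\to\pi$, while at $q\to0$ it is at most $\gamma\Omega/2$. The peak observed at $k=\pi/d$, $t=T_d$ in~\cite{MT} corresponds to $q$ near $\pi$. It is therefore the part of the spectrum that loses sensitivity to $T$ first.

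\section{Interference-based thermometry below the plasma frequency}\label{sec:Thermo}

Phase-noise thermometry was demonstrated for two condensates in the classical regime~\cite{Gati} and extended theoretically to quantum noise in that system~\cite{Gottlieb}. In extended systems, quantum fluctuations have been handled by an effective harmonic potential~\cite{Cuccoli}, by the weak-coupling theory of density ripples~\cite{Ripples}, and by fitting to tensor-network calculations~\cite{Vatre}. Fluctuation--dissipation thermometers avoid such modeling, and may be based on the density~\cite{ZhouHo} or on the current~\cite{Roscilde}. Roscilde's current-noise method~\cite{Roscilde} is the closest to the present one. Inequality (\ref{eq:Planck}) supplies an error bound for a thermometer of this type: $\EJ\av{s_r^2}/\alpha_r$ is close to $T$ when $\gamma\ll1$ and $T\gg\omega_r+\gamma\Omega$.

The threshold $\gamma\Omega$ becomes exponentially small if one of the two sines in $\av{s_r^2}$ is replaced by the phase difference itself. To keep the observable continuous on the circle, define
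\begin{equation}
f(\theta)=\begin{cases}\theta,&|\theta|\le3\pi/4,\\ 3(\pi\,\mathrm{sgn}\,\theta-\theta),&3\pi/4<|\theta|\le\pi,\end{cases}
\qquad f_r=\sum_j\chi_j^{(r)}f(\theta_j).
\end{equation}
Both $f_r$ and $s_r$ are obtained from the same image. For all $K$, $r$, $T$, $\Ec$, and $\EJ$, their cross spectrum obeys
\begin{equation}
\boxed{\;T(1-4\eta)-2\Omega\sqrt\eta\;\le\;\EJ\av{f_rs_r}\;\le\;\Theta(\omega_r)+2\Omega\sqrt\eta\;}\label{eq:Law}
\end{equation}
with $\eta\le10\,e^{-0.79/\eps}$. In classical statistics, the relation $\EJ\av{f_rs_r}=T\av{\chi\cdot\nabla f_r}$ is the generalized equipartition theorem, which underlies the configurational temperature~\cite{Config}. It nearly survives quantization because the Josephson equation for $\dot\theta_j$ is linear in the momenta, whatever the anharmonicity of the potential.

To prove (\ref{eq:Law}), put $F=f_r$ and separate the linear part of its velocity,
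\[
\dot F=\lambda P+Y.
\]
The vector $\nabla F-\chi$ has components $-4\chi_j$ where $|\theta_j|>3\pi/4$, and zero elsewhere. Using (\ref{eq:SumRules}), $M_0\le T/\lambda$, and $D\chi=\lambda\chi$, one finds
\begin{align}
(Y,Y)&=T\av{\nabla F\cdot D\nabla F}-2\lambda T\av{\chi\cdot\nabla F}+\lambda^2M_0\nonumber\\
&\le T\av{(\nabla F-\chi)\cdot D(\nabla F-\chi)}\le32\,\Ec T\eta.\label{eq:Y}
\end{align}
Since $I=-\dot P$, rules (\ref{eq:Rules}) give $d\Gamma_{FI}=d\Gamma_{\dot FP}=\lambda\,d\Gamma_{PP}+d\Gamma_{YP}$. Hence
\begin{equation}
\av{FI}=(F,I)+\beta\lambda\int(\Theta-T)\,d\Gamma_{PP}+\beta\int(\Theta-T)\,d\Gamma_{YP}.\label{eq:Three}
\end{equation}

The first term equals $T\av{\chi\cdot\nabla F}$ and lies between $T(1-4\eta)$ and $T$.

The second term is nonnegative. By (\ref{eq:Moments}), the measure $\beta\lambda\,d\Gamma_{PP}$ has mass at most 1 and second moment $\alpha_r\omega_r^2\le\omega_r^2$. Complete it to a probability measure by adding mass at $\omega=0$, where $\Theta-T$ vanishes. Concavity in $\omega^2$ then bounds the term by $\Theta(\omega_r)-T$.

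In the third term use $0\le\Theta-T\le|\omega|/2$ and the Cauchy--Schwarz inequality. Its absolute value is at most
\[
\frac\beta2\sqrt{(Y,Y)\,M_2}\le\frac12\sqrt{32\,\Ec\EJ\eta}=2\Omega\sqrt\eta.
\]
The three estimates together prove (\ref{eq:Law}).

The thermometer is the average over the $R$ lowest modes,
\begin{equation}
T_R=\frac\EJ R\sum_{r=1}^Rf_rs_r,\qquad1\le R\le K-1.\label{eq:Estimator}
\end{equation}
By (\ref{eq:ThetaBound}) and (\ref{eq:Law}), its systematic error is
\begin{equation}
|\av{T_R}-T|\le\frac{\omega_R^2}{12T}+4\eta T+2\Omega\sqrt\eta.\label{eq:Bias}
\end{equation}
As in~\cite{Source}, the image gives the ratio $T/\EJ$. The charging energy does not enter (\ref{eq:Estimator}); an upper estimate of it suffices for choosing $R$. There is no renormalization of $\EJ$ to be calculated. The first term of (\ref{eq:Bias}) is made small by taking $R\ll KT/\Omega$. In a long chain, the systematic error is thus small for $\Omega e^{-0.39/\eps}\ll T$ and $\eps\ll1$.

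As an illustration, take $\Ec/\EJ=2\times10^{-4}$, $T=\Omega/10$, and $K=200$, so that $\eps=0.022$. The terms with $\eta$ in (\ref{eq:Bias}) are below $2\times10^{-6}\,T$, and the whole systematic error for $R=4$ is below $1\%$. In contrast, the classical relation $\av{\theta_j^2}=T/\EJ$, applied to the harmonic zero-point variance $\Omega/\pi\EJ$, would return more than $3T$.

\section{Accuracy of the thermometry in a single experiment}\label{sec:Shot}

The method of~\cite{Source} was meant to work with one image, and this feature is retained in the quantum regime. With $\Theta_R=\Theta(\omega_R)$, the root-mean-square error of (\ref{eq:Estimator}) satisfies
\begin{equation}
\av{(T_R-T)^2}^{1/2}\le\frac{\omega_R^2}{12T}+\frac4{\sqrt R}\left[\Theta_R+3\eps\sqrt{\Theta_R(T+\Omega)}\right]+\Delta,\label{eq:RMS}
\end{equation}
where
\begin{equation}
\Delta=4\eta T+2\Omega\sqrt\eta+\frac{5K\EJ}R\sqrt\delta,\qquad
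\delta\le10K\left(1+\frac{15\Ec}T\right)e^{-1/12\eps}.\label{eq:Delta}
\end{equation}
The quantity $\delta$ is defined below. The proof compares the chain with one confined to the region where the potential is convex.

Let $H_Q$ be Hamiltonian (\ref{eq:H}) on the cube $Q=\{|\theta_j|<\pi/3\text{ for all }j\}$ with zero boundary conditions. Denote its partition function by $Z_Q$ and its thermal distribution of $\theta$ by $\rho_Q$. By the Feynman--Kac formula~\cite{Simon}, the kernel of $e^{-\beta H_Q}$ does not exceed that of $e^{-\beta H}$. The true distribution is therefore a mixture
\begin{equation}
\rho=(1-\delta)\rho_Q+\delta\rho',\qquad\delta=1-Z_Q/Z,\label{eq:Mixture}
\end{equation}
with some probability distribution $\rho'$.

To bound $\delta$, take $G=\prod_jG_0(\theta_j)$, where $G_0=1$ for $|\theta|\le\pi/4$, $G_0=0$ for $|\theta|\ge\pi/3$, and $G_0$ is linear in between. Jensen's inequality, identity (\ref{eq:IMS}), and $e^{-x}\ge1-x$ give
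\begin{align*}
Z_Q&\ge\sum_\nu\av{G\Phi_\nu|e^{-\beta H_Q}|G\Phi_\nu}
\ge\sum_\nu\|G\Phi_\nu\|^2\exp\left(-\beta\frac{\av{G\Phi_\nu|H|G\Phi_\nu}}{\|G\Phi_\nu\|^2}\right)\\
&\ge Z\left[\av{G^2}-\tfrac12\beta\av{\nabla G\cdot D\nabla G}\right].
\end{align*}
Now $G=1$ unless some $|\theta_j|\ge\pi/4$. Also $|\partial_jG|\le12/\pi$, and $\partial_jG=0$ for $|\theta_j|<\pi/4$. With $D\le2\Ec$, bound (\ref{eq:Tail}) at $\vartheta=\pi/4$ yields the estimate of $\delta$ in (\ref{eq:Delta}).

On $Q$ one has $\cos\theta_j\ge1/2$. The potential is thus $\EJ|\theta|^2/4$ plus a convex function $V_1$, which is set to $+\infty$ outside $Q$. By the Feynman--Kac formula, $\rho_Q$ is proportional to the product of two factors. One is the Gaussian thermal distribution of a harmonic chain with stiffness $\EJ/2$. The other is the mean of $\exp(-\int_0^\beta V_1\,d\tau)$ over the loops of that chain which start and end at $\theta$. Such a loop is a linear function of $\theta$ plus a Gaussian process independent of $\theta$. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave~\cite{BL}, the second factor is log-concave.

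The covariance $C$ of the Gaussian factor has eigenvectors $\chi^{(r)}$ and eigenvalues $2\Theta(\omega_r/\sqrt2)/\EJ$. They are at most $a\equiv2\Theta_R/\EJ$ for $r\le R$, and at most $b\equiv2\eps$ for all $r$. For an even density that is a Gaussian times a log-concave function, the Brascamp--Lieb inequalities (Theorems 4.1 and 5.1 of~\cite{BL}) state that
\begin{equation}
\mathrm{Var}_QX\le\av{\nabla X\cdot C\nabla X}_Q,\qquad
\av{(v\cdot\theta)^{2n}}_Q\le(2n-1)!!\,(v\cdot Cv)^n\label{eq:BL}
\end{equation}
for any smooth function $X$, constant vector $v$, and $n\in\mathbb N$.

Let $\Pi$ be the projector onto $\chi^{(1)},\dots,\chi^{(R)}$. Functions and undotted products of vectors are taken componentwise. On $Q$ one has $T_R=\EJ X/R$ with $X=\theta\cdot\Pi\sin\theta$, and
\[
\nabla X=\Pi\theta+\Pi\sin\theta-(1-\cos\theta)\,\Pi\theta.
\]
The three terms are estimated in the norm $\|v\|_C=\av{v\cdot Cv}_Q^{1/2}$. The moment inequality gives
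\[
\|\Pi\theta\|_C\le\sqrt R\,a.
\]
For $r\le R$, the variance inequality and $\av{\theta_j^4}_Q\le3b^2$ give $\av{s_r^2}_Q^{1/2}\le\|\chi^{(r)}\cos\theta\|_C\le\sqrt a+\sqrt{3b^3/4}$. Hence
\[
\|\Pi\sin\theta\|_C\le\sqrt{Ra}\left(\sqrt a+\sqrt{3b^3/4}\right).
\]
Finally, by the Cauchy--Schwarz and moment inequalities,
\[
\|(1-\cos\theta)\Pi\theta\|_C^2\le\frac b4\sum_j\av{\theta_j^8}_Q^{1/2}\av{(\Pi\theta)_j^4}_Q^{1/2}
\le\frac{\sqrt{315}}4b^3\,\mathrm{Tr}\,\Pi C\Pi\le\frac{\sqrt{315}}4b^3Ra.
\]
Adding the norms gives $(\mathrm{Var}_QX)^{1/2}\le\sqrt{Ra}\,(2\sqrt a+3b^{3/2})$. After multiplication by $\EJ/R$, this is the second term of (\ref{eq:RMS}).

For any phases, $|T_R|\le3\pi K\EJ/4R$. Mixture (\ref{eq:Mixture}) then gives
\[
\mathrm{Var}\,T_R\le\av{(T_R-\av{T_R}_Q)^2}\le\mathrm{Var}_QT_R+\delta\,(5K\EJ/R)^2.
\]
Together with systematic error (\ref{eq:Bias}), this proves (\ref{eq:RMS}).

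The meaning of the bound is seen in terms of $L=KT/\Omega$, which for $T\le\Omega$ is of the order of the number of thermally excited modes. For $R\le L$ one has $\omega_R\le\pi RT/2L$ and $\Theta_R\le1.21\,T$, so that
\begin{equation}
\frac{\av{(T_R-T)^2}^{1/2}}T\le\frac{R^2}{4L^2}+\frac{5+14\,\eps\sqrt{1+\Omega/T}}{\sqrt R}+\frac\Delta T.\label{eq:Relative}
\end{equation}
For $\Omega/K\le T\le\Omega$ and $\eps\le1$, the last term is $O(K^3\eps^{-1}e^{-1/24\eps})$. It vanishes as $\eps\to0$ even for chains as long as $K=e^{1/80\eps}$. Taking $R$ to be a small fraction of $L$, one finds that a single image determines the temperature with a small relative error whenever
\begin{equation}
T\gg\Omega\left(\frac1K+\frac\eps{\sqrt K}\right).\label{eq:Range}
\end{equation}
For $K\lesssim\eps^{-2}$ this lowers the classical threshold $T\gg\Omega$ by a factor of order $K$. The new threshold is of the order of the harmonic gap $\omega_1\simeq\pi\Omega/2K$, below which the harmonic chain freezes into its ground state.

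The constants in (\ref{eq:RMS}) and (\ref{eq:Delta}) are conservative, and no optimality is claimed for the rate in $L$. Certifying one image by these formulas requires a long chain and small $\eps$. For a chain of tens of condensates, $T_R$ should be averaged over repetitions. This reduces the statistical error, while bound (\ref{eq:Bias}) holds unchanged.

\section{Conclusion}\label{sec:Concl}

Quantum phase fluctuations keep the first wide peak of the Talbot spectrum present down to zero temperature and make its shape follow the Planck function. The temperature may still be read from the fringes, through the long-wavelength cross spectrum of the phase difference and its sine. Up to an exponentially small remainder, the quantum error of this thermometer does not exceed that of a harmonic mode, and one image of a long chain suffices in range~(\ref{eq:Range}). These statements are proved for the uniform Josephson chain with free expansion. Shot noise, the mean field during the expansion, and internal excitations of the condensates remain to be included.

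\end{document}
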